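# The Word Problem of Mapping Class Groups in Polynomial Time and Polylogarithmic Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The word problem of a mapping class group asks whether a product of $n$ generators is isotopic to the identity. The standard algorithms follow a system of curves whose description can take $\Theta(n)$ bits.

We show that, for every fixed orientable surface of finite type, the problem can be solved deterministically in polynomial time with $O(\log^3 n)$ bits of workspace. Hence it belongs to the class SC. For closed surfaces of genus at least three, we know of no published algorithm that combines polynomial time with even sublinear space.

We represent mapping classes by splitting sequences of train tracks. We prove that two such sequences can be combined by a finite transducer once a constant number of their positions have been marked. The algorithm stores only marks, and recomputes a sequence whenever it has to read it.

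## 1 Introduction

The mapping class group $\mathrm{Mod}(S)$ of a surface $S$ is the group of its orientation-preserving homeomorphisms up to isotopy. Its word problem goes back to Dehn. The surface and a finite generating set are fixed, and we must decide whether a word of length $n$ is trivial. The time needed is known up to logarithmic factors [4]. Much less is known about memory.

In a group of matrices, long numbers can be avoided by computing modulo small primes [19]. However, it is a long-standing open question whether $\mathrm{Mod}(S)$ is a matrix group when the genus is at least three. Its action on curves is only piecewise linear, and choosing the right piece requires comparing two $n$-bit numbers. This leaves open whether the word problem can be solved in polynomial time and polylogarithmic space. We show that it can (see Table 1).

| Groups | Time | Space (bits) | Notes |
|---|---|---|---|
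| All | $O(n^2)$ | $O(n)$ | [22] |
| All | $O(n\log^3 n)$ | $n^{1+o(1)}$ | [4] |
| All | $2^{O(\sqrt n\log^2 n)}$ | $O(\sqrt n\log^2 n)$ | [4] with [24] |
| Braid groups; closed genus two | $n^{O(1)}$ | $O(\log n)$ | [5, 6, 18] with [19] |
| **All** | $n^{O(1)}$ | $O(\log^3 n)$ | **Theorems 2 and 3** |

*Table 1: Bounds for the word problem on a fixed surface.*

**Splitting Sequences.** The approach is easiest to see in a free group. The reduced form of a product $xy$ is a prefix of the reduced form of $x$ followed by a suffix of that of $y$. One index tells where to cut. Given this index, we can read the product while reading only one factor at a time. Both factors are needed together only while the index is being computed. Applying this recursively gives polynomial time and polylogarithmic space.

For surfaces we replace reduced words by splitting sequences, and two difficulties appear. First, cancellation can go on independently in disjoint subsurfaces, so the cancelled part is not an interval. We show that a constant number of indices still describes it. Second, the surviving part of one sequence is traversed backwards, and must be turned into a splitting sequence again. We show that a finite transducer can do this.

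**Applications.** The same bounds hold for deciding whether two curves, given as images of fixed curves under words, are equal or disjoint. The result also extends to fundamental groups of surface bundles whose base group has its word problem in SC.

**Paper Organization.** Section 2 fixes the model and reviews earlier work. Section 3 develops the properties of splitting sequences that we need, and Section 4 shows how to combine two of them. Section 5 gives the algorithm for closed surfaces of genus at least three. Section 6 treats the other surfaces and the applications.

## 2 Preliminaries and related work

### 2.1 Model of computation

We use deterministic Turing machines with a read-only input tape, and measure workspace in bits. The class SC consists of the problems that a single algorithm solves in polynomial time and polylogarithmic space.

A *two-way transducer* is a finite automaton with a two-way input head and a write-only output. It is *reversible* if every configuration has at most one successor and at most one predecessor. Its initial and final configurations are unique, and lie at the two ends of the input.

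We use the following theorem of Dartois, Fournier, Jecker and Lhote [11]. For every nondeterministic two-way transducer there is a reversible one that accepts the same inputs and, on each of them, produces one of the possible outputs.

### 2.2 Previous work on the word problem

**Running time.** Mosher [22] gave a quadratic algorithm based on an automatic structure. Dynnikov [12] gave another, based on simplifying two train tracks simultaneously. Bell and Schleimer [4] combined this idea with divide and conquer to reach $O(n\log^3 n)$ time.

**Workspace.** Linear groups of characteristic zero have logspace word problem [19]. This covers braid groups [5, 18] and the closed surface of genus two [6]. In general, the best published bound that we know comes from Williams's simulation of time $t$ in space $O(\sqrt{t\log t})$ [24], applied to [4]. That simulation does not run in polynomial time.

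### 2.3 Comparison with existing techniques

Cook [10] and von Braunmühl et al. [8] simulated pushdown automata by keeping a few indices for the blocks of a hierarchical partition, and re-executing a block to recover its contents. Barba et al. [2] developed this technique into the compressed stack. We use it in Section 5. It does not apply as a black box, because a splitting sequence can be consumed at several places independently and so is not a stack.

Halving the word and cancelling two tracks against each other are ideas of [4, 12]. Those algorithms work with integer weights. Ours works with sequences of splits, and needs the two tracks to stay a bounded distance apart.

The commutation of splits (Lemma 1) and the fellow travelling of splitting sequences were studied by Hamenstädt [17]. The interaction of a shift with a split, used in Lemma 2, is from Penner and Harer [23] (see also [1]). Veering triangulations are due to Agol [1], and their flat description is due to Guéritaud [16] (see also [3]).

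### 2.4 Train tracks

Until Section 6, $S$ is a closed oriented surface of genus $g\ge3$ and $G=\mathrm{Mod}(S)$. The words *bounded* and *close* refer to constants that depend only on $S$ and on choices made once and for all.

A *track* is a complete train track up to isotopy: it is trivalent and birecurrent, and its complementary regions are trigons. Subtracks need not be complete. A track has $N=12g-12$ switches, each with one cusp. We number the cusps, and the numbering is inherited under splits and shifts.

A switch *points* in the direction of its large half-branch. Thus a branch is *large* when both of its switches point into it. We write $V(\sigma)$ for the cone of measured laminations carried by $\sigma$. We use the following standard facts.

- **(T1)** Nonnegative weights on $\sigma$ that satisfy the switch conditions correspond bijectively to $V(\sigma)$. Positive weights give an open set of measured laminations. The two splits at a large branch correspond to the two halves of $V(\sigma)$ given by comparing two neighbouring weights [23].
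- **(T2)** Complete geodesic laminations form a compact space in the Hausdorff topology, which is also the Hausdorff topology on their tangent lines. Those carried by a given track form an open and closed subset. If two tracks carry the same complete lamination, some track that carries it is carried by both [17, §§2–3].
- **(T3)** A track carried by $\sigma$ is obtained from $\sigma$ by splits and shifts. Two tracks that carry the same measured lamination with positive weights can be split along it to a common track [23, Theorems 2.4.1 and 2.3.1].
- **(T4)** A trivalent train track with trigon complement is transversely recurrent if its branches can be given positive lengths for which the sides of every trigon satisfy the strict triangle inequalities [23, §§1.3–1.4].
- **(T5)** There is a pseudo-Anosov class $f$ whose attracting lamination $\lambda_0$ is maximal [21]. It acts on projective measured laminations with north–south dynamics. Some track $\tau_*$ splits along $\lambda_0$ to $f\tau_*$ [1, Theorem 3.5].

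A mapping class that preserves a track and each of its cusps is trivial. So $G$ acts freely on numbered tracks, with finitely many orbits. Choose a representative of each orbit. For distinct tracks $a\omega$ and $a'\omega'$, where $\omega,\omega'$ are representatives, put $d(a\omega,a'\omega')=1+|a^{-1}a'|$, using word length in $G$. This metric is $G$-invariant and has finite balls.

The *relative position* of two tracks is the $G$-orbit of the pair. Only finitely many relative positions have distance at most a given $R$.

Two sequences of tracks are at *Fréchet distance* at most $R$ if two pointers can traverse them from start to end, never moving back, while staying within distance $R$. This distance satisfies the triangle inequality.

From now on $\lambda$ and $\mu$ denote laminations in the orbit $G\lambda_0$. They are minimal and maximal, hence complete. A track that carries $\lambda$ does so with positive weights, and at each large branch exactly one of the two splits carries $\lambda$. A *$\lambda$-sequence* is a sequence of tracks produced by such splits. It never repeats a track, since the total weight decreases.

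## 3 Splitting sequences

### 3.1 Reordering splits

A split involves two cusps. We name a split of a sequence $(s,j)$ if it is the $j$-th one that involves cusp $s$, so each split has two names. We call a named split an *event*.

**Lemma 1.** *Let $U$ and $W$ be $\lambda$-sequences with the same first track. An event that occurs in both has the same two names and the same direction in both. Deleting the events of $U$ from $W$ leaves a $\lambda$-sequence $W\setminus U$ that starts at the last track of $U$. Moreover, $U$ followed by $W\setminus U$ ends at the same track as $W$ followed by $U\setminus W$.*

*Proof.* Suppose that $U$ is one split, at a branch $e$. The neighbours of a large branch are not large. Hence, until $W$ splits $e$, this branch stays large, its cusps take part in no split, and the neighbouring weights do not change. So the split at $e$ commutes with all earlier splits of $W$. It can be moved to the front of $W$, or inserted there if $W$ never splits $e$. The lemma follows by induction on the length of $U$. ∎

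### 3.2 Changing the first track

**Lemma 2.** *For every $R$ there is an $R'$ with the following property. Let $\sigma_0,\dots,\sigma_k$ be a $\lambda$-sequence, and let $\sigma'$ be a track that carries $\lambda$, with $d(\sigma_0,\sigma')\le R$. Then some $\lambda$-sequence that starts at $\sigma'$ is at Fréchet distance at most $R'$ from the given one.*

*Proof.* Up to the action of $G$ there are finitely many pairs $(\sigma_0,\sigma')$, so fix one. By (T2), the compact set of complete laminations carried by both tracks is covered by finitely many tracks, each carried by both. By (T3), we can therefore pass from $\sigma_0$ to $\sigma'$ by a number of splits, inverse splits and shifts bounded in terms of $R$, through tracks that carry $\lambda$. It suffices to treat one such move.

For a split, use Lemma 1. For an inverse split, prepend that split to the sequence. A change of numbering is immaterial.

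Now consider a shift. Three branch ends $x,y,z$, in this order, merge into a trunk $t$. One track merges them as $(xy)z$ and the other as $x(yz)$. A split at a large branch other than $t$ commutes with the shift.

If $t$ is large, let $s$ be the cusp at its far end. Let $p$ be the branch end there that lies on the same side as $x$. Writing weights with the same letters, there are three cases.

- If $p>x+y$, split $(xy)z$ once and $x(yz)$ twice. The results again differ by one shift.
- If $p<x$, split $(xy)z$ twice and $x(yz)$ once. The results again differ by one shift.
- If $x<p<x+y$, split both tracks twice. The results are equal.

In each case the first split is at $t$. The second, when there is one, is the next split that involves $s$.

We maintain a splitting $\hat\sigma_i$ of $\sigma_i$, and a splitting $\sigma_i'$ of $\sigma'$ that differs from $\hat\sigma_i$ by at most one shift. Consider the event that leads to $\sigma_{i+1}$. If $\hat\sigma_i$ has already performed it, we do nothing. Otherwise it is available in $\hat\sigma_i$ by Lemma 1. We perform it in $\hat\sigma_i$ and $\sigma'_i$, following the three cases if it is at $t$.

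The only events performed in $\hat\sigma_i$ but not in $\sigma_i$ are second splits. Each of them is the first event of its cusp $s$ that $\sigma_i$ has not performed. So there are at most $N$ of them, and $d(\sigma_i,\sigma'_i)$ is bounded. ∎

### 3.3 Codes and records

Label the branches of $\tau_*$, and let the diagonal of a split inherit the label of the branch that was split. Replace $f$ by a power, so that the $\lambda_0$-sequence from $\tau_*$ to $f\tau_*$ restores all branch labels and cusp numbers. We call this sequence a *period*. Its translates by powers of $f$ form an infinite $\lambda_0$-sequence.

**Lemma 3.**

*(a) Every period involves every cusp. Let $A$ be a $\lambda_0$-sequence that ends at $\tau_*$, and continue it by periods. If a $\lambda_0$-sequence with the same first track contains an event of the $N$-th or a later period, then it contains all events of $A$.*

*(b) For every $R$, and all sufficiently large $M$, every track within distance $R$ of $\tau_*$ that carries $\lambda_0$ splits to $f^M\tau_*$, up to numbering.*

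*Proof.* (a) Join two cusps if they take part in a common split of the period. A split moves branch ends only between its two switches, so each branch end stays in one component of this graph. A period divides every weight by the stretch factor of $f$. Hence it splits every branch, and at that moment both ends of the branch are in the same component. Since $\tau_*$ is connected, so is the graph.

Suppose that a sequence contains an event of period $j>1$ involving $s$. It then contains all earlier events involving $s$. Among them is an event of period $j-1$ involving any given neighbour of $s$. Starting from period $N$ or later, we reach every cusp in some period, and hence all events of $A$.

(b) There are finitely many such tracks. By (T3), each has a common splitting with $\tau_*$. By (a), the events that lead from $\tau_*$ to this splitting lie in finitely many periods. Lemma 1 completes the proof. ∎

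**Lemma 4.** *There are tracks $\beta_1,\beta_2,\beta_3$ such that every measured lamination is carried by at least two of them.*

*Proof.* Choose a neighbourhood $O$ of the repelling lamination of $f$ that has three disjoint translates $g_1O$, $g_2O$, $g_3O$. The lamination $\lambda_0$ is interior to $V(\tau_*)$. So, for large $k$, the track $f^{-k}\tau_*$ carries everything outside $O$. Take $\beta_i=g_if^{-k}\tau_*$. ∎

A *code with value $u$* is a splitting sequence from some $\beta_i$ to $u\tau_*$, with some numbering of the cusps of $\tau_*$. It is a $u\lambda_0$-sequence. We write it as a word over a finite alphabet. The word lists $i$, then each split (the orbit of the current track, the two cusps and the direction), and then the final numbering. Since $G$ acts freely, this word determines $u$.

A *record with value $u$* consists of two codes with value $u$ and different first tracks. Any two records contain codes with a common first track. By Lemmas 3(b) and 4, for every $z\in G$ there is a record with value $zf^r$ for all large $r$.

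## 4 Combining two records

Given records with values $u$ and $v$, we want a record with value $u^{-1}vf^k$ for a suitable $k$. Put $\mu=u\lambda_0$ and $\lambda=v\lambda_0$. We first cancel the common part of the two sequences, and then reverse what remains of the first one.

### 4.1 The cancellation procedure

Suppose that a track $\beta$ carries both $\lambda$ and $\mu$. We split one copy $\sigma$ of $\beta$ along $\lambda$, and another copy $\tau$ along $\mu$. We maintain a recurrent subtrack $\rho$ of both, such that
$$V(\sigma)\cap V(\tau)=V(\rho).\tag{1}$$
An *attachment* of $\sigma$ is a switch of $\sigma$ that lies on $\rho$ but is not a switch of $\rho$. Its third branch leaves $\rho$ on one of the two sides. All definitions apply to $\tau$ as well.

**Clearing.** Take a large branch of $\rho$, or an arc of a circle component of $\rho$ whose end switches point into it. This path contains a large branch of $\sigma$. If at least one switch of that branch is an attachment, splitting it has one of three outcomes.

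- *Merge.* Both switches are attachments on the same side. For either direction of the split, $\rho$ survives and loses one attachment.
- *Slide.* In the other configurations, one direction of the split makes the two switches pass each other, and $\rho$ survives.
- *Drop.* The other direction imposes an inequality that, on $V(\rho)$, forces one branch of $\rho$ to have weight zero. We delete that branch.

Each outcome preserves (1), by (T1). Merges and slides reduce the number of pairs of switches on the path that point towards each other. Hence, after boundedly many splits, either a drop occurs or the two end switches become adjacent. We call this *clearing* the path.

**Winding.** Let $c$ be a circle component of $\rho$. While two attachments on the same side of $c$ point in opposite directions, clear the arc into which they point and merge them. After boundedly many splits, either $c$ is dropped or the attachments on each side all point the same way. We call this *winding* $c$.

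If $c$ survives, both sides have attachments, since the complementary regions are trigons. By recurrence, the two sides point in opposite directions. A *turn* consists of the splits that slide each attachment of one side once past each attachment of the other. Unless one of them drops $c$, a turn replaces the track by its image under a left or a right Dehn twist about $c$.

**Algorithm 1** (Cancellation)

1. Set $\sigma,\tau,\rho\leftarrow\beta$.
2. While $\rho$ has a switch:
   - (a) Choose a large branch $b$ of $\rho$. One exists because $\rho$ is recurrent.
   - (b) Clear $b$ in $\sigma$ and then in $\tau$. If a drop occurs, go to (d).
   - (c) Split $b$ in both tracks. If the directions agree, split $\rho$ in that direction. Otherwise split $\rho$ and delete the diagonal.
   - (d) Replace $\rho$ by its largest recurrent subtrack.
3. For each circle $c$ of $\rho$, wind $c$ in both tracks. If $c$ survives and the two twists have the same sign, make turns alternately in the two tracks until $c$ is dropped.

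Step 2(c) also preserves (1), by (T1). If the algorithm finishes, then $V(\sigma)\cap V(\tau)$ is spanned by disjoint circles, possibly none, about which the two tracks twist in opposite directions.

**Lemma 5.** *Throughout Algorithm 1, $d(\sigma,\tau)$ is bounded. The number of splits of $\sigma$ is at most a constant times one plus the number of splits of $\tau$. The algorithm can be run by a finite automaton that is told the direction of each split it requests.*

*Proof.* Call an iteration of Step 2 *exceptional* in any of the following cases:

- $\rho$ loses a branch;
- a merge occurs;
- $b$ lies on a *smooth circle*, that is, a boundary component without cusps of a complementary region of $\rho$.

The first case reduces the number of switches of $\rho$, so it occurs at most $N$ times. Between two such iterations the number of attachments never grows, and each merge reduces it. Likewise, the number of sides of branches of $\rho$ that lie on smooth circles never grows, because both sides of a new diagonal end at cusps. This number decreases when $b$ lies on a smooth circle. So there are boundedly many exceptional iterations.

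Every iteration makes boundedly many splits. It therefore suffices to show the following: if $d(\sigma,\tau)\le R$ at the start of a run of non-exceptional iterations, then the distance stays bounded in terms of $R$ during the run.

At the start, the triple $(\sigma,\tau,\rho)$ has finitely many possible types up to $G$. For each type, draw $\sigma$ and $\tau$ so that their copies of $\rho$ coincide and their other branches cross finitely often. Take a thin neighbourhood of $\rho$. It consists of strips along the sides of $\rho$. The strip is a rectangle for a side that runs from cusp to cusp, and an annulus for a smooth circle.

The run changes nothing outside this neighbourhood, and nothing in the annuli. It splits $\rho$ and slides attachments along its sides. Each attachment stays on its side. The order of the attachments of $\sigma$ along each side is preserved, and so is the order of those of $\tau$.

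Hence we can redraw the branch ends inside each rectangle so that an end of $\sigma$ and an end of $\tau$ cross at most once. The number of crossings thus grows by at most $N^2$ over the whole run. So $\sigma\cup\tau$ is a graph of bounded size whose complementary regions are discs. There are finitely many such graphs up to homeomorphism, which bounds $d(\sigma,\tau)$.

In Step 3, a successful turn in both tracks applies the same twist to both, and leaves their relative position unchanged. The other splits of Step 3 are bounded in number. Splits on one circle do not affect the attachments of another.

All but boundedly many iterations and pairs of turns split $\tau$, which gives the second claim. Finally, the triple $(\sigma,\tau,\rho)$ ranges over finitely many types, and these serve as the states of the automaton. ∎

### 4.2 Reversing a splitting sequence

Suppose that $\lambda$ and $\mu$ have different supports. They then fill $S$ jointly, and are the vertical and horizontal foliations of a flat structure [15]. Since both are minimal and maximal, every cone point has angle $3\pi$, and no saddle connection is vertical or horizontal.

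A *rectangle* is an axis-parallel Euclidean rectangle in the universal cover with no cone point in its interior. A triangulation $\Delta$ whose vertices are the cone points is *veering* if each edge is a diagonal of a rectangle. Such triangulations exist [16]. The rectangles of the three edges of a triangle cover its bounding box. So this *box* is a rectangle, as wide as the widest edge and as tall as the tallest.

In each triangle, the width of the widest edge is the sum of the other two widths. Smooth the dual graph of $\Delta$ so that each switch points to the widest edge. This gives a train track $\eta(\Delta)$ that carries $\lambda$ and has a trigon around each cone point. Using heights instead gives a train track $\zeta(\Delta)$ that carries $\mu$.

**Lemma 6.** *The tracks $\eta(\Delta)$ and $\zeta(\Delta)$ are complete and close to each other. Every $\lambda$-sequence from $\eta(\Delta)$ has the form $\eta(\Delta_0),\dots,\eta(\Delta_k)$ with all $\Delta_j$ veering, and then $\zeta(\Delta_k),\dots,\zeta(\Delta_0)$ is a $\mu$-sequence. The same holds with the two laminations exchanged.*

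*Proof.* The widths are positive weights, so $\eta(\Delta)$ is recurrent. To apply (T4), let each branch cross its edge at the midpoint. Place each switch slightly off the level of the midpoint of the widest edge, towards the opposite vertex. Give each branch its vertical extent as its length; this is positive.

The three cusps around a cone point lie at positive vertical distances $\delta_1,\delta_2,\delta_3$ from it. The sides of its trigon have lengths $\delta_i+\delta_j$, and these satisfy the strict triangle inequalities. So $\eta(\Delta)$ is complete, and by symmetry so is $\zeta(\Delta)$. The two tracks are close because they have the same underlying graph.

A large branch of $\eta(\Delta)$ is dual to an edge that is widest in both of its triangles. The two boxes then form a rectangle with one vertex on each side. Flipping the edge gives a veering triangulation in which the new edge is tallest in both of its triangles. The flip splits $\eta(\Delta)$ along $\lambda$, and the inverse flip splits the new $\zeta$ along $\mu$. ∎

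Thus a sequence can be reversed if it starts close to a veering triangulation. The next two lemmas show that Algorithm 1 finishes close to one.

**Lemma 7.** *For every $R$ there is an $R'$ with the following property. Suppose that $\sigma$ carries $\lambda$, that $\tau$ carries $\mu$, that $d(\sigma,\tau)\le R$, and that $V(\sigma)\cap V(\tau)=\{0\}$. Then $d(\sigma,\eta(\Delta))\le R'$ for some veering triangulation $\Delta$ of $(\lambda,\mu)$.*

*Proof.* We may assume that $(\sigma,\tau)$ belongs to a fixed finite list. Fix a hyperbolic metric on $S$, and realize $\lambda$ and $\mu$ by geodesics.

Their leaves cross at angles bounded below by some $\alpha>0$ that depends only on $R$. Otherwise, by (T2), we could pass to limits carried by $\sigma$ and $\tau$ that share a tangent line, and hence a leaf. The closure of this leaf would contain the support of a measured lamination in both cones.

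In the universal cover, the leaves of the laminations correspond equivariantly to the lines of the two foliations [9]. The sides of a rectangle $Q$ determine two leaves of $\lambda$ and two of $\mu$, namely the limits of the leaves through its interior. They bound a convex geodesic quadrilateral $\hat Q$.

Let $\mathrm{wd}(Q)$ be the hyperbolic distance between the two leaves of $\lambda$, and $\mathrm{ht}(Q)$ the distance between those of $\mu$. Both quantities are monotone under inclusion of rectangles. For an edge we use its rectangle. We need two facts from plane hyperbolic geometry.

1. We have $\min(\mathrm{wd}(Q),\mathrm{ht}(Q))\le C_0$ for a universal constant $C_0$, because quadrilaterals are thin.
2. A segment that meets two geodesics at its ends, at angles at least $\alpha$, exceeds their distance by at most a constant $C(\alpha)$. So if both quantities are at most $C_0$, the diameter of $\hat Q$ is bounded in terms of $\alpha$.

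The widest edge of a triangle has the same $\mathrm{wd}$ as the box, and so has the largest $\mathrm{wd}$ of the three edges. Suppose that some edge has $\mathrm{wd}>C_0$. By moving repeatedly to a wider edge, we find an edge with $\mathrm{wd}>C_0$ that is widest in both of its triangles. The same holds for $\mathrm{ht}$ and tallest edges.

Start from any veering triangulation. While some edge has $\mathrm{ht}>C_0$, flip such an edge that is tallest in both triangles. The flipped edges have $\mathrm{wd}\le C_0$, and hence their flat widths are bounded for this $\lambda$. Each flip replaces an edge by one of smaller flat height. There are finitely many saddle connections of bounded length, so this phase ends. All edges then have $\mathrm{ht}\le C_0$.

Next, while some edge has $\mathrm{wd}>C_0$, flip such an edge that is widest in both triangles. The rectangle formed by its two boxes has $\mathrm{wd}>C_0$, and so has $\mathrm{ht}\le C_0$. The new edge lies in this rectangle, so all edges keep $\mathrm{ht}\le C_0$. This phase ends by the symmetric argument.

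In the final triangulation $\Delta$, the quadrilateral of every box has bounded diameter. The boxes of adjacent triangles overlap. Hence a closed path of $k$ branches in $\eta(\Delta)$ is homotopic to a loop of hyperbolic length $O(k)$.

Write $\eta(\Delta)=a\omega$, where $\omega$ is an orbit representative. Then $a$ sends a fixed filling system of curves, drawn in $\omega$, to curves of bounded length. Only finitely many $a\in G$ do so. ∎

**Lemma 8.** *If Algorithm 1 finishes at $(\sigma,\tau)$, then $\lambda$ and $\mu$ have different supports, and $\eta(\Delta)$ is close to $\sigma$ for some veering triangulation $\Delta$.*

*Proof.* Let $c_1,\dots,c_r$ be the surviving circles. Make turns of $\tau$ along $\mu$ on each $c_i$ until it is dropped. This happens eventually, since each turn lowers the weights on $c_i$ by a fixed amount. Let $\hat\tau$ be the resulting track, and let $T$ be the product of the twists of the completed turns. Then $\hat\tau$ is a splitting of $T\tau$, and is close to it.

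Put $\hat\sigma=T\sigma$, which is close to $\hat\tau$. Since $\sigma$ twists the other way about every $c_i$, the track $\hat\sigma$ splits to $\sigma$. These splits form a $\lambda$-sequence, because $\sigma$ carries $\lambda$.

We have $V(\hat\sigma)\cap V(\hat\tau)\subseteq T\,(V(\sigma)\cap V(\tau))$. The cone on the right is spanned by the $c_i$, and the drops force each of their weights to vanish. So the intersection is $\{0\}$, and in particular the supports differ.

Lemma 7 gives a veering triangulation $\Delta'$ with $\eta(\Delta')$ close to $\hat\sigma$. Use Lemma 2 to move the sequence from $\hat\sigma$ to $\sigma$ so that it starts at $\eta(\Delta')$. By Lemma 6 it ends at some $\eta(\Delta)$, and this track is close to $\sigma$. ∎

### 4.3 The transducer

Let $X_u$ and $X_v$ be records with values $u$ and $v$, of length at most $L$. Choose codes $A$ in $X_u$ and $B$ in $X_v$ with the same first track. Let $A^+$ be $A$ followed by $N$ periods, and let $B^+$ be $B$ followed by $k$ periods, with $k$ specified below.

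Run Algorithm 1 for $\mu=u\lambda_0$ and $\lambda=v\lambda_0$. *Interrupt* it as soon as $\tau$ has performed all events of $A$. Let $I$ and $J$ be the sets of events performed by $\tau$ and $\sigma$ when the algorithm finishes or is interrupted.

By Lemma 3(a), $I$ is contained in $A^+$. By Lemma 5, $|J|\le C_1L$ for a constant $C_1$. Every period involves every cusp, so $J$ is contained in $B^+$ whenever $k\ge C_1L$.

Define a path $\gamma$ of tracks as follows. It starts at $uf^N\tau_*$ and follows $A^+\setminus I$ backwards to $\tau$. It then jumps to $\sigma$, and follows $B^+\setminus J$ to $vf^k\tau_*$. This is well defined by Lemma 1, and all of its steps are bounded.

**Lemma 9.** *There are constants $R$ and $M$ such that, whenever $u\beta_i$ carries $\lambda$, some $\lambda$-sequence from $u\beta_i$ to $vf^{k+M}\tau_*$ is at Fréchet distance at most $R$ from $\gamma$.*

*Proof.* We first find some $\lambda$-sequence at bounded Fréchet distance from $\gamma$. If the algorithm was interrupted, then $A^+\setminus I$ has bounded length, and $B^+\setminus J$ will do.

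Otherwise, take $\Delta$ from Lemma 8. By Lemma 2, move the $\mu$-sequence $A^+\setminus I$ so that it starts at $\zeta(\Delta)$. By Lemma 6, its reversal is close, track by track, to a $\lambda$-sequence that ends at $\eta(\Delta)$. By Lemma 2 again, move $B^+\setminus J$ so that it starts at $\eta(\Delta)$. Concatenate the two $\lambda$-sequences.

In both cases the sequence starts close to $uf^N\tau_*$, and hence close to $u\beta_i$. Lemma 2 moves it to start at $u\beta_i$. It then ends at a track that carries $\lambda$ and is close to $vf^k\tau_*$. Lemma 3(b) extends it to $vf^{k+M}\tau_*$ by boundedly many splits. ∎

The constants $R$ and $M$ do not depend on how the records were produced. Therefore they do not grow when the construction is iterated. We choose an integer $D\ge C_1+M$ and set $k=DL-M$.

**Theorem 1.** *There are constants $D,D'$ and a reversible two-way transducer $\Phi$ with the following property. Let $X_u$ and $X_v$ be records with values $u$ and $v$, of length at most $L$. Then there is a word $Y$ such that $\Phi(Y)$ is a record with value $u^{-1}vf^{DL}$ and length at most $D'L$.*

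*The word $Y$ consists of a header of bounded length, the two records, and two periodic tails of length $O(L)$, with $2N$ marked positions. The header and the marks can be computed with $O(\log L)$ bits by boundedly many heads, each moving once from left to right.*

*Proof.* A first pass over the records chooses $A$ and $B$ and finds their final numberings. These determine the tails, which are the periods appended in $A^+$ and $B^+$.

We then run the automaton of Lemma 5, with one head per cusp on $A^+$ and one per cusp on $B^+$. The head for cusp $s$ rests on the first event involving $s$ that has not been performed, or at the end if there is none. By Lemma 1, this event gives the direction of the next split that involves $s$. The heads only move right, and the algorithm is interrupted when all heads on $A^+$ have left $A$.

We mark the final position of each head with its cusp. An event belongs to $I$ or $J$ exactly when it precedes the marks of its cusps. The header stores the choice of codes, their final numberings, and the relative position of $\tau$ and $\sigma$.

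A nondeterministic two-way transducer can now trace $\gamma$. It sweeps $A^+$ from right to left and $B^+$ from left to right, skipping the events of $I$ and $J$. In the backward sweep it guesses the orbit of each preceding track and checks that the listed split leads from it to the current orbit. At the end of this sweep it checks that it has reached the orbit of $\tau$. Since a split is determined by the track and the letter, all guesses are then correct.

At the same time, the transducer guesses an index $i$ and a splitting sequence from $u\beta_i$, and outputs its letters. It stores the relative position of the guessed track and the current track of $\gamma$, and requires their distance to be at most $R$. It accepts if the guessed sequence ends at $vf^{k+M}\tau_*$ with some numbering, which it also outputs. The start and end conditions are both conditions on the stored relative position.

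Translating by $u^{-1}$, we see that every accepted output is a code with value $u^{-1}vf^{DL}$. Splitting sequences do not repeat tracks and balls are finite. So boundedly many output letters per step of $\gamma$ suffice.

The transducer does all this twice, with different indices $i$. By Lemmas 4 and 9 it has an accepting run. We obtain $\Phi$ from [11]. ∎

## 5 The algorithm

### 5.1 The hierarchy of records

Add the identity and all inverses to the generating set, and pad the input word $w$ to length $n=2^h$ with $h\ge1$. A *block of level $j$* is one of the $n/2^j$ consecutive subwords of length $2^j$, or the formal inverse of one. We write $\bar x$ for the formal inverse of $x$.

We define a record $X(z)$ for every block $z$. At level $j$ it has length at most $L_j$ and value
$$f^{-\ell_j}\,z\,f^{r_j}.$$

At level $0$ we use fixed records, with $\ell_0=0$ and a large constant $r_0$. Let $L_0\ge r_0$ bound their lengths.

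If $z=xy$ has level $j+1$, with halves $x$ and $y$, apply Theorem 1 to $X(\bar x)$ and $X(y)$ with $L=L_j$. The resulting record has value
$$\bigl(f^{-\ell_j}x^{-1}f^{r_j}\bigr)^{-1}\bigl(f^{-\ell_j}yf^{r_j}\bigr)f^{DL_j}=f^{-r_j}\,xy\,f^{\,r_j+DL_j}.$$
So we set $\ell_{j+1}=r_j$, $r_{j+1}=r_j+DL_j$ and $L_{j+1}=D'L_j$, where we may assume that $D'\ge1$. All these numbers are polynomial in $n$.

### 5.2 Reading a record without storing it

A *cursor* on a word holds a position and the letter at that position. It can be created at either end, moved one step left or right, and discarded. A *tour* is a sequence of such operations. Its *multiplicity* is the largest number of times that any position, including the end markers, is entered.

**Lemma 10.** *For every block $z$ of level $j$ there is a cursor on $X(z)$ that occupies $O((j+1)\log n)$ bits between operations, and $O((j+1)^2\log n)$ bits during an operation. A tour of multiplicity $m$ takes time $m\cdot n^{O(1)}$, where the exponent does not depend on $j$.*

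*Proof.* At level $0$ we read one input letter and use a table. At level $j>0$ we have $X(z)=\Phi(Y)$. The cursor stores:

- the name of the block, the header and the marks;
- the state and head position of $\Phi$, and a position in the output of its current transition;
- one cursor of level $j-1$, if the head of $\Phi$ is inside one of the two records in $Y$.

Letters of the tails are computed from their positions.

To create the cursor, we compute the header and the marks as in Theorem 1. This uses boundedly many cursors of level $j-1$, which we then discard. We put $\Phi$ in its initial or final configuration, according to the end requested.

To move the cursor, we run $\Phi$ forwards or backwards until the next output letter. Running backwards is possible because $\Phi$ is reversible. The head enters each of the two records through one of its ends, and at that moment we create a cursor for that record.

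Let $\mathrm{rest}_j$ and $\mathrm{work}_j$ be the space used between and during operations. A resting cursor contains at most one cursor of the level below. While the marks are being computed several such cursors exist, but only one of them is operating at a time. Therefore
$$\mathrm{rest}_j\le \mathrm{rest}_{j-1}+O(\log n),\qquad \mathrm{work}_j\le \mathrm{work}_{j-1}+O(\mathrm{rest}_{j-1}+\log n),$$
which gives the space bounds.

Let $t_j$ be the least number such that, for every $m$, each tour of multiplicity $m$ at level $j$ takes time at most $mt_j$. Such a tour creates a cursor $O(m)$ times. Each creation makes boundedly many tours of bounded multiplicity at level $j-1$.

The tour also visits each configuration in the run of $\Phi$ only $O(m)$ times. The run repeats no configuration, so it scans each position of $Y$ boundedly often. Hence the moves induce tours of multiplicity $O(m)$ on the two records of level $j-1$.

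It follows that $t_j\le C\,(t_{j-1}+p(n))$ for a constant $C$ and a fixed polynomial $p$. Since $j\le\log_2 n$, we get $t_j=n^{O(1)}$. ∎

**Theorem 2.** *For a fixed closed orientable surface of genus at least three, the word problem of the mapping class group can be solved deterministically in polynomial time using $O(\log^3 n)$ bits.*

*Proof.* The word $w$ is trivial exactly when $X(w)$ has value $f^{r_h-\ell_h}$. We have $r_h-\ell_h\ge r_0$, so appending periods to the fixed record of the identity gives a reference record with this value. Choose codes in the two records with the same first track $\beta_i$. It remains to compare their values.

Since $g\ge3$, there is a finite set $\Gamma$ of curves such that only the identity fixes each of them [13]. After applying a large power of $f$, we may assume that $\tau_*$ carries them all. For a code with value $u$ and a curve $c\in\Gamma$, the track $\beta_i$ carries $uc$. By (T1), two values are equal exactly when they give the same weights on $\beta_i$ for every $c\in\Gamma$.

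For a code of length $m$, these weights are obtained by multiplying a vector by $m$ integer matrices from a fixed finite set, read off from the letters. So they have $O(m)$ bits. As in [19], it suffices to compare them modulo every prime up to $O(m)$. Each prime takes one pass over the two codes and $O(\log m)$ bits.

Here $m=n^{O(1)}$, and Lemma 10 supplies the passes over $X(w)$ in polynomial time and $O(\log^3 n)$ bits. ∎

## 6 Applications

### 6.1 Surfaces of finite type

We now let $S$ be any compact connected orientable surface with a finite set $P$ of marked points. Mapping classes preserve $P$ and fix the boundary pointwise.

**Theorem 3.** *For every such $S$, the word problem of $\mathrm{Mod}(S)$ can be solved deterministically in polynomial time using $O(\log^3 n)$ bits.*

*Proof.* Gluing a one-holed torus to each boundary component induces an injection of mapping class groups [13, §3.6]. So we may assume that $S$ is closed. If $\chi(S\setminus P)\ge0$, the group is finite or $\mathrm{SL}_2(\mathbb Z)$, and [19] applies.

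Otherwise, since $\pi_1(S\setminus P)$ is residually finite, it has a characteristic subgroup of finite index $e\ge16$ modulo which every peripheral loop has order at least four. Filling in the punctures of the corresponding cover gives a regular branched cover $\tilde S\to S$. It satisfies
$$\chi(\tilde S)\le e\,\bigl(\chi(S\setminus P)+|P|/4\bigr)\le -e/4,$$
so $\tilde S$ has genus at least three.

Every generator lifts to $\tilde S$, and we replace each letter of $w$ by a fixed lift. By the Birman–Hilden theorem [7, 20], fibre-preserving homeomorphisms of $\tilde S$ that are isotopic are isotopic through fibre-preserving ones. Hence $w$ is trivial exactly when the lifted word equals a deck transformation in $\mathrm{Mod}(\tilde S)$. This is a constant number of instances of Theorem 2. ∎

**Remark.** The class SC is closed under logspace reductions. So these word problems are not NL-hard unless $\mathrm{NL}\subseteq\mathrm{SC}$, and not P-hard unless $\mathrm P=\mathrm{SC}$.

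### 6.2 Curves and surface bundles

**Theorem 4.**

*(a) Fix essential simple closed curves $c$ and $c'$ on $S$. Given words $w$ and $w'$, one can decide in polynomial time and $O(\log^3 n)$ bits whether $wc$ and $w'c'$ are isotopic, and whether they can be made disjoint.*

*(b) Let $E$ be a finitely generated extension of $\pi_1(\Sigma)$ by a quotient group $Q$, where $\Sigma$ is a closed orientable surface of genus at least two. If the word problem of $Q$ is in SC, so is that of $E$.*

*Proof.* (a) The Dehn twist about $wc$ is $wT_cw^{-1}$. Two curves are isotopic exactly when their twists are equal, and can be made disjoint exactly when their twists commute [13, §3.3]. Apply Theorem 3.

(b) The centre of $\pi_1(\Sigma)$ is trivial, so conjugation and projection embed $E$ in $\mathrm{Aut}(\pi_1\Sigma)\times Q$. The first factor contains the mapping class group of $\Sigma$ with one marked point as a subgroup of index two [13, §8.1]. A finite automaton tests membership in this subgroup and rewrites the word in its generators. Apply Theorem 3. ∎

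## 7 Conclusions

We have shown that the word problem of the mapping class group of every orientable surface of finite type is in SC, without using a linear representation. Two properties make this possible. The cancellation between two splitting sequences is described by a constant number of positions, and everything else can be done by a finite transducer.

Our algorithm is for a fixed surface. Several of its constants come from compactness, and the exponent of the running time depends on them. We make no claim about this dependence.

It remains open whether the workspace can be lowered to $O(\log n)$, as it would be if these groups were linear, and whether polylogarithmic space is compatible with nearly linear time. Another natural question, in the spirit of the problems collected in [14], is whether the same bounds hold for outer automorphism groups of free groups.
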